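\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\LL}{\mathcal L}
\newcommand{\CC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{\bar\sigma}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cqfd}{\hfill$\Box$\medskip}

\begin{document}
\title{Sharp well-posedness thresholds for Markovian quadratic and superquadratic BSDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Markovian backward stochastic differential equations (BSDEs) whose generator, not assumed convex, grows like $|z|^{l+1}$ with $l\ge1$, and whose data have $x$-derivatives of order $|x|^r$ with $r\le 1/l$. For additive noise we extend Richou's existence and uniqueness theorem to the optimal time horizon and to a larger class of solutions. For uniformly elliptic multiplicative noise we prove existence when $l\le2$, and uniqueness when $2rl(l+1)\le 2-l$. This threshold is exact. In particular, a scalar quadratic BSDE with a locally Lipschitz generator can have two solutions with exponential moments of every order. For $l>2$, Lipschitz data need not admit a solution with bounded $Z$. These examples settle in the negative a question and a conjecture of Richou.
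\end{abstract}

\section{Introduction}

BSDEs with Lipschitz generators were solved by Pardoux and Peng \cite{PP}, and quadratic BSDEs with a bounded terminal condition by Kobylanski \cite{Ko}. For unbounded terminal conditions, exponential moments are enough for existence \cite{BH06}. The general uniqueness theorems require a generator that is convex or concave in $z$ \cite{BH08,DHR}, or a controlled perturbation of such a generator \cite{FHT}. Superquadratic BSDEs are ill-posed in general, as shown by Delbaen, Hu and Bao \cite{DHB}, so positive results need additional structure.

We work with the Markovian system
\begin{align}
X_t&=x+\int_0^tb(s,X_s)ds+\int_0^t\sigma(s,X_s)dW_s,\label{sde}\\
Y_t&=g(X_T)+\int_t^Tf(s,X_s,Y_s,Z_s)ds-\int_t^TZ_sdW_s,\label{bsde}
\end{align}
where $\nabla_zf$ grows like $|z|^l$, and $\nabla g$, $\nabla_xf$ grow like $|x|^r$. The main theorem of Richou \cite[Theorem 2.5]{R} concerns the critical exponent $r=1/l$ and a matrix $\sigma$ independent of $x$. Under a smallness condition it provides a solution with $|Z|\le C(1+|X|^{1/l})$, unique among those for which $\int_0^T|Z_s|^{2l}ds$ has a prescribed exponential moment. Two problems about bounded Lipschitz $\sigma(t,x)$ are raised in \cite[Section 3]{R}. The first asks whether Lipschitz data always give a solution with bounded $Z$. The second is the conjecture, in Remark 3.4 there, that the results for additive noise remain true, at least for $l=1$.

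Later, Masiero and Richou \cite{MR} weakened the regularity of $g$ for additive noise, and Cheridito and Nam \cite{CN} treated terminal conditions with bounded Malliavin derivative. The closest work to ours is that of Briand and Richou \cite{BR}, on quadratic generators with $\nabla_zf$ Lipschitz and path-dependent data. For additive noise they obtain a uniqueness class that involves $Y$ only. For multiplicative noise, possibly degenerate, they prove that $Z$ is bounded when $(l,r)=(1,0)$. On the PDE side, Da Lio and Ley \cite{DL} prove comparison at the critical growth for convex nonlinearities, and they describe the non-convex case as largely open.

Our first aim is to put the theorem of \cite{R} in its optimal form. Theorem~\ref{thmA} replaces the smallness condition by $T<T^*$, where $T^*$ is the explosion time of an explicit ODE, and this cannot be improved. In the model case the horizon is multiplied by $2^{l-1}e$. The uniqueness class contains that of \cite{R}. It also contains every solution such that $Y$ has the natural growth and $Z$ is bounded by \emph{some} locally bounded function of $X$. For $l=1$ nothing is required of $Z$.

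Our main aim is to let $\sigma$ depend on $x$. We assume that it is bounded, Lipschitz and uniformly elliptic. The answer is governed by the exponents
\begin{equation}\label{exponents}
\theta=\frac{2r(l+1)}{2-l}\quad(l<2),\qquad r_*=\frac{2-l}{2l(l+1)} .
\end{equation}
For $l\le2$ there is a solution, on the same horizon as for additive noise. It satisfies $|Z|\le C(1+|X|^\theta)$ if $l<2$, it has bounded $Z$ if $r=0$, and it is unique if $r\le r_*$ (Theorem~\ref{thmB}). In the range of uniqueness $\theta$ cannot be lowered, and for every $l>2$ the first problem of \cite{R} has a negative answer (Proposition~\ref{sharpZ}). Uniqueness fails as soon as $r>\max(r_*,0)$ (Theorem~\ref{thmC}). For quadratic BSDEs, therefore, $Z$ can grow like $|X|^{4r}$ instead of $|X|^r$, and the threshold for uniqueness is $r=1/4$. This disproves the conjecture of \cite{R}. It also shows that, in the uniqueness theorem of \cite{BH08}, convexity cannot be replaced by the usual local Lipschitz condition. We do not determine the thresholds when $\sigma$ is both degenerate and dependent on $x$.

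Several of our tools are borrowed. Truncation followed by a change of measure is the method of \cite{R}. Deducing uniqueness from one good solution is the approach of \cite{BR}, and barriers that vanish as a parameter grows are used in \cite{DL}. Our gradient bound for multiplicative noise relies on the method of Ishii and Lions \cite{IL}, which is known to reach essentially cubic growth; see also \cite{PPr,LN,Ch}. Interior gradient blow-up for a semilinear equation goes back to Angenent and Fila \cite{AF}.

Section 2 contains the general tools and the case of additive noise. Section 3 treats multiplicative noise, and Section 4 the associated PDE. One approximation lemma is proved in the appendix.

\paragraph{Notations}
$W$ is a $d$-dimensional Brownian motion with its augmented filtration, and $\E_t$ is the conditional expectation at time $t$. Gradients are row vectors and matrices carry the operator norm. We put
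\[
m=l+1,\qquad m'=1+1/l,\qquad \jp x=(1+|x|^2)^{1/2},
\]
and $\pi_M$ is the projection on the centered ball of radius $M$. An inequality $|\nabla h|\le\Gamma$ means that $h$ is locally Lipschitz and that the bound holds almost everywhere. Bounds on $Z$ hold $dt\otimes d\mathbb P$-a.e. A solution of \eqref{bsde} is a progressive pair such that $Y$ is continuous and the integrals are a.s.\ defined. Positive constants $c,C$ may change from line to line. With $\LL$ the generator of $X$, the associated PDE is
\begin{equation}\label{pde}
\partial_tu+\LL u+f(t,x,u,\nabla u\,\sigma)=0,\qquad u(T,\cdot)=g .
\end{equation}

\section{Uniqueness and existence up to the critical horizon}

\paragraph{Assumption (F.1).}
The functions $b:[0,T]\times\R^d\to\R^d$ and $\sigma:[0,T]\times\R^d\to\R^{d\times d}$ are continuous, and Lipschitz in $x$ uniformly in $t$. The Lipschitz constant of $b$ is $K_b$, and $|\sigma|\le\bs$.

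\paragraph{Assumption (B.1).}
The functions $f:[0,T]\times\R^d\times\R\times\R^{1\times d}\to\R$ and $g:\R^d\to\R$ are continuous. For some $l\ge1$, $r\in[0,1/l]$ and $\alpha,\beta,\gamma,K_y\ge0$,
\begin{enumerate}
\item $|\partial_yf|\le K_y$ and $|\nabla_zf|\le C+\gamma|z|^l$;
\item $|\nabla g|\le C+\alpha|x|^r$ and $|\nabla_xf|\le C+\beta|x|^r$.
\end{enumerate}
Let $(\alpha_0,\beta_0)=(\alpha,\beta)$ if $r=1/l$, and $(\alpha_0,\beta_0)=(0,0)$ otherwise. Define
\[
F(k)=\beta_0+(K_y+m'K_b)k+\frac{\gamma\bs^m}{l}k^m,\qquad T^*=\int_{\alpha_0}^\infty\frac{dk}{F(k)} .
\]
Note that $T^*=\infty$ if $r<1/l$. When $T<T^*$, the problem $-k'=F(k)$, $k(T)=\alpha_0$ has a solution $k$ on $[0,T]$. For small $\eps>0$, so does
\begin{equation}\label{keps}
-k_\eps'=(1+\eps)F(k_\eps)+2\eps(1+k_\eps),\qquad k_\eps(T)=\alpha_0+\eps,
\end{equation}
and $k_\eps\to k$ uniformly as $\eps\to0$.

We use two classes of solutions. The class $\CC$ is defined by $|Y_t|\le C\jp{X_t}^{m'}$ for some $C$ and, only when $l>1$, by $|Z_t|\le\Gamma(X_t)$ for some locally bounded function $\Gamma$. The class $\CC_{\exp}$ is defined by
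\[
\E\Big[\exp\Big(\eta\int_0^T|Z_s|^{2l}ds\Big)\Big]<\infty\quad\text{for some }\eta>\frac{\gamma^2}{2m^2}.
\]

\begin{prop}\label{uniq}
Let (F.1) and (B.1) hold, and let $(Y,Z)$ be a solution with $|Y|\le C\jp X^{m'}$ and $|Z|\le C\jp X^{1/l}$. Then every solution $(Y',Z')\in\CC\cup\CC_{\exp}$ equals $(Y,Z)$.
\end{prop}

\paragraph{Proof of the proposition}
It is enough to prove $Y=Y'$. We omit the arguments $(t,X_t)$ of $f$.

\emph{Step 1: the class $\CC$.} Choose $C_0\ge1$ with $|Y-Y'|\le C_0\jp X^{m'}$. For $\mu\ge1/T$, $N\ge1$ and $t\in[T-1/\mu,T]$, set
\[
\Theta=2C_0e^{\mu(T-t)}\jp x^{m'},\qquad G(s)=\log(1+e^{s-N}),\qquad \Phi=G(\Theta).
\]
We have $0\le G''\le G'\le1$, $G(s)\ge s-N$, and $G(s)\le2sG'(s)$ for $s\ge1$. Since $2/l\le m'$, we also have
\[
|\nabla\Theta|\le C\jp x^{1/l},\qquad |\LL\Theta|+|\nabla\Theta|^2+\jp x|\nabla\Theta|\le C\Theta,
\]
with $C$ independent of $\mu$ and $N$. Hence, for some $C_1$ independent of $\mu$ and $N$,
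\[
|f(Y,Z)-f(Y-\Phi,Z-\nabla\Phi\,\sigma)|\le K_y\Phi+C_1\jp X|\nabla\Phi| .
\]
We fix $\mu$ so large that, for every $N$,
\begin{equation}\label{barrier}
\partial_t\Phi+\LL\Phi+K_y\Phi+C_1\jp x|\nabla\Phi|\le(C-\mu)\Theta G'(\Theta)\le0 .
\end{equation}
Put $\Delta=Y-Y'-\Phi(\cdot,X)$ and $D=Z-Z'-\nabla\Phi\,\sigma$. The martingale part of $\Delta$ is $\int DdW$. By \eqref{barrier}, its drift is at least $f(Y',Z')-f(Y'+\Delta,Z'+D)$.

Let $\varsigma=\inf\{t\ge T-1/\mu:|X_t|\ge R\}\wedge T$. For large $R$ we have $\Delta_\varsigma\le0$. On $[T-1/\mu,\varsigma)$ the processes $\Delta$ and $Z'+D$ are bounded, and so is $Z'$ if $l>1$. On this interval the drift is therefore at least $-K_y|\Delta|-C_R(|D|+|D|^2)$.

Consider $\chi(s)=(e^{2C_Rs}-1)_+^3$. For $s>0$ it satisfies $\chi''=2C_R\chi'+\frac23\chi'^2/\chi$. Young's inequality then gives, for bounded $s$ and all $D$,
\[
\tfrac12\chi''(s)|D|^2-\chi'(s)\big(K_y|s|+C_R|D|+C_R|D|^2\big)\ge-C\chi(s).
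\]
Thus $e^{C(t\wedge\varsigma)}\chi(\Delta_{t\wedge\varsigma})$ is a bounded nonnegative submartingale with terminal value $0$, and it vanishes. Letting $R\to\infty$ and then $N\to\infty$, we get $Y\le Y'$ on $[T-1/\mu,T]$. Repeating the argument with the same $\mu$ covers $[0,T]$. Changing all signs gives $Y\ge Y'$.

\emph{Step 2: the class $\CC_{\exp}$.} Since $m\le2l$, Gronwall's lemma applied forward in time shows that $\sup_t|Y'_t|$ has all moments. Write $f(Y',Z')-f(Y,Z)=U(Y'-Y)+(Z'-Z)V$ with $|U|\le K_y$ and, for every $\eps>0$,
\[
|V|\le C+\gamma\int_0^1(|Z|+s|Z'|)^lds\le C_\eps\jp X+(1+\eps)\frac\gamma m|Z'|^l .
\]
As $\sigma$ is bounded, $\E[\exp(c\sup_t|X_t|^2)]<\infty$ for some $c>0$. By the inequalities of Young and H\"older, there are $\eta'>1/2$ and $h>0$ such that $\E[\exp(\eta'\int_I|V|^2ds)]<\infty$ for every interval $I$ of length at most $h$. The stochastic exponential of $\int VdW$ on $I$ is then a martingale by Novikov's criterion, and it lies in some $L^p$, $p>1$, by H\"older's inequality. Under the corresponding measure, $e^{\int U ds}(Y'-Y)$ is a local martingale on $I$ with integrable supremum. Backward induction over such intervals gives $Y'=Y$.
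\cqfd

For existence we truncate the data: $g_M=g\circ\pi_M$ and $f_M(t,x,y,z)=f(t,\pi_Mx,y,\pi_Mz)$. These functions are Lipschitz in $(x,y,z)$ and satisfy (B.1) with the same constants. By the classical theory \cite{EPQ}, the truncated BSDE started from any $(t,x)$ has a solution $(Y^M,Z^M)$ with $Y^M_s=u_M(s,X_s)$. The function $u_M$ is bounded, continuous and uniformly Lipschitz in $x$, and it is a viscosity solution of \eqref{pde} with data $f_M,g_M$.

\begin{lem}\label{osc}
Let (F.1) and (B.1) hold with $T<T^*$. Let $\bar x$ be any solution of $\bar x'=b(t,\bar x)$ on $[0,T]$, and put $\Lambda=\sup_t\jp{\bar x(t)}^r$. Let $\bar y$ solve $-\bar y'=f_M(t,\bar x,\bar y,0)$ with $\bar y(T)=g_M(\bar x(T))$. Then, with $C$ independent of $M$ and $\bar x$,
\[
|u_M(t,x)-\bar y(t)|\le C\big(\Lambda^m+|x-\bar x(t)|^{m'}\big),\qquad |u_M(t,x)|\le C\jp x^{1+r}.
\]
\end{lem}

\paragraph{Proof of the lemma}
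Fix $\eps$ such that $k_\eps$ exists on $[0,T]$, and write $\xi=x-\bar x(t)$. The subadditivity of $s\mapsto s^r$ and Young's inequality give
\begin{align*}
|g_M(x)-\bar y(T)|&\le(\alpha_0+\eps)\frac{|\xi|^{m'}}{m'}+C\Lambda^m\qquad(\text{at }t=T),\\
|f_M(t,x,y,z)+\bar y'|&\le(\beta_0+\eps)\frac{|\xi|^{m'}}{m'}+C\Lambda^m+K_y|y-\bar y|+C|z|+\frac\gamma m|z|^m .
\end{align*}
Let $\Theta=k_\eps(t)\jp\xi^{m'}/m'+A(t)$ with $A\ge0$. We have $|\nabla\Theta|\le k_\eps\jp\xi^{1/l}$, $|\nabla^2\Theta|\le C$ and $|b(t,x)-\bar x'|\le K_b|\xi|$. Moreover $C|\nabla\Theta|\le\eps\jp\xi^{m'}/m'+C'$ and $m'/m=1/l$. For both signs it follows that
\begin{multline*}
\partial_t\Theta+\LL\Theta+|f_M(t,x,\bar y\pm\Theta,\pm\nabla\Theta\,\sigma)+\bar y'|\\
\le\big(k_\eps'+F(k_\eps)+2\eps\big)\frac{\jp\xi^{m'}}{m'}+A'+K_yA+C\Lambda^m .
\end{multline*}
Take $A(t)=C''\Lambda^me^{(K_y+1)(T-t)}$ with $C''$ large. The right side is then nonpositive, and $|g_M-\bar y(T)|\le\Theta(T,\cdot)$. It\^o's formula and comparison for Lipschitz BSDEs give $|u_M-\bar y|\le\Theta$.

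For the second bound, use the curve with $\bar x(t)=x$. Along it $\sup_s\jp{\bar x(s)}\le C\jp x$ and $|\bar y|\le C\jp x^{1+r}$. We conclude because $rm\le1+r$.
\cqfd

The next lemma, proved in the appendix, reduces existence to a gradient bound.

\begin{lem}\label{limit}
Let (F.1) and (B.1) hold with $T<T^*$. Let $\Gamma(t,x)$ be nonincreasing in $t$ and continuous in $x$.
\begin{enumerate}
\item If $|\nabla u_M|\le\Gamma$, then $|Z^M_s|\le\bs\Gamma(s,X_s)$ for every starting point.
\item If $|\nabla u_M|\le\Gamma$ for all $M$, then a subsequence of $(u_M)$ converges locally uniformly to a viscosity solution $u$ of \eqref{pde}. For every starting point, the BSDE has a solution with $Y_s=u(s,X_s)$ and $|Z_s|\le\bs\Gamma(s,X_s)$.
\end{enumerate}
\end{lem}

\begin{thm}\label{thmA}
Let (F.1) and (B.1) hold with $r=1/l$ and with $\sigma$ independent of $x$. If $T<T^*$, then \eqref{bsde} has exactly one solution in $\CC\cup\CC_{\exp}$. It belongs to $\CC$ and, for every $\eps>0$,
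\begin{equation}\label{ZA}
|Z_t|\le C_\eps+\bs(k(t)+\eps)|X_t|^{1/l}.
\end{equation}
Conversely, for any values of the constants such that $T\ge T^*$, there are data satisfying these assumptions for which \eqref{bsde} has no solution in $\CC$.
\end{thm}

\paragraph{Proof of the theorem}
Fix a small $\eps>0$ and put $\rho(x)=(N^2+|x|^2)^{1/2}$, where $N$ will depend on $\eps$ but not on $M$. Let $\kappa(t)$ be the least constant such that $|\nabla u_M(s,\cdot)|\le\kappa(t)\rho^{1/l}$ for all $s\ge t$. It is finite and nonincreasing in $t$.

Start two systems at $(t,x)$ and $(t,x')$, with $|x-x'|\le e^{-K_bT}$. Since the noise is additive, $|X_s-X'_s|\le e^{K_b(s-t)}|x-x'|\le1$. Linearize the difference of the two truncated BSDEs. The coefficient $V$ of the difference of the $Z$'s is bounded, and Lemma~\ref{limit} gives
\[
|V_s|\le C+\gamma\bs^l\kappa(s)^l(\rho(X_s)+1).
\]
Let $\Q$ be the measure under which $W-\int Vds$ is a Brownian motion. For $N$ large we have $C+\alpha(|x|+1)^{1/l}\le(\alpha+\eps)\rho(x)^{1/l}$, and likewise for $\beta$. With $K=K_b+K_y$ we obtain
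\[
\frac{|u_M(t,x)-u_M(t,x')|}{|x-x'|}\le\E^\Q\Big[(\alpha+\eps)e^{K(T-t)}\rho(X_T)^{1/l}+(\beta+\eps)\int_t^Te^{K(s-t)}\rho(X_s)^{1/l}ds\Big].
\]
Now $|\nabla\rho^{1/l}|\le\rho^{1/l-1}/l$, $|\nabla^2\rho^{1/l}|\le C\rho^{1/l-2}$ and $\rho\ge N$. For $N$ large, the $\Q$-drift of $\rho(X_s)^{1/l}$ is therefore at most $(\ell(s)-K)\rho(X_s)^{1/l}$, where
\[
\ell=K_y+m'K_b+\eps+(1+\eps)\gamma\bs^m\kappa^l/l .
\]
By Gronwall's lemma $|\nabla u_M(t,\cdot)|\le h(t)\rho^{1/l}$, where $-h'=\beta+\eps+\ell h$ and $h(T)=\alpha+\eps$. As $h$ is nonincreasing, $\kappa\le h$. Inserting this in $\ell$ gives $-h'\le(1+\eps)F(h)+2\eps(1+h)$. Hence $h\le k_\eps$ by \eqref{keps}, and $|\nabla u_M|\le k_\eps\rho^{1/l}$ for every $M$. Lemmas~\ref{osc} and~\ref{limit} provide a solution in $\CC$. Proposition~\ref{uniq} shows that it is unique, hence independent of $\eps$, and \eqref{ZA} follows from $k_\eps\to k$.

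For the converse, note that $T^*<\infty$ forces $\bs>0$. Take $d=1$, $b=K_bx$, $\sigma=\bs$ and
\[
g=\alpha\frac{|x|^{m'}}{m'},\qquad f=\beta\frac{|x|^{m'}}{m'}+K_yy+\frac\gamma m|z|^m .
\]
The function $k$ is defined on $(T-T^*,T]$ and explodes at the left end. Put $Y_t=k(t)|X_t|^{m'}/m'$ and $Z_t=\bs k(t)\sgn(X_t)|X_t|^{1/l}$. By the It\^o--Tanaka formula, $Y+\int f(Y,Z)dt-\int ZdW$ is nondecreasing. Such a term has the favorable sign in Step 1 of Proposition~\ref{uniq}. So any solution $(Y',Z')\in\CC$ satisfies $Y'_t\ge k(t)|X_t|^{m'}/m'$ for $t>T-T^*$. Since $X_t$ has full support, this contradicts $|Y'|\le C\jp X^{m'}$.
\cqfd

\begin{rem}
Theorem~\ref{thmA} contains \cite[Theorem 2.5]{R}. The assumptions made there imply (B.1). With $k_0(t)=(\alpha+\beta T)e^{(K_y+m'K_b)(T-t)}$, the smallness condition reads $2^{l-1}e\gamma\bs^mTk_0(0)^l<1$. Assume it, with $k_0>0$. As long as $k\le e^{1/l}k_0(0)$, Gronwall's lemma gives
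\[
k(t)\le k_0(t)\exp\big(e\gamma\bs^mTk_0(0)^l/l\big)<e^{1/l}k_0(t).
\]
Hence $T<T^*$, and \eqref{ZA} improves the coefficient $\bs e^{1/l}k_0(t)$ of \cite{R}. When $K_b=K_y=\beta=0$ we have $T^*=(\gamma\bs^m\alpha^l)^{-1}$, whereas \cite{R} needs $T<T^*/(2^{l-1}e)$. The uniqueness class of \cite{R} requires $\eta>\gamma^2/2$, so it lies in $\CC_{\exp}$. Finally, data with $r<1/l$ are covered for every $T$, because they satisfy (B.1) with exponent $1/l$ and arbitrarily small $\alpha,\beta$.
\end{rem}

\section{Sharp results when $\sigma$ depends on $x$}

\subsection{Existence and uniqueness}

\paragraph{Assumption (F.2).}
(F.1) holds, and $\sigma\sigma^\top\ge2\lambda I$ for some $\lambda>0$.

\medskip
Recall the exponents $\theta$ and $r_*$ from \eqref{exponents}.

\begin{thm}\label{thmB}
Let (F.2) and (B.1) hold with $l\le2$ and $T<T^*$. Then \eqref{bsde} has a solution in $\CC$ with $|Y_t|\le C\jp{X_t}^{1+r}$ and
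\[
|Z_t|\le C\jp{X_t}^{\theta}\quad\text{if }l<2,\qquad |Z_t|\le\exp\big(C\jp{X_t}^{6r}\big)\quad\text{if }l=2 .
\]
If $r\le r_*$, it is the only solution in $\CC\cup\CC_{\exp}$. In particular, if $r=0$, there is a solution with bounded $Z$ for every $T$.
\end{thm}

The proof converts the oscillation bound of Lemma~\ref{osc} into a gradient bound. We do this in a tube that follows the flow of $b$, so that the growth of $b$ costs nothing.

\begin{lem}\label{grad}
Let (F.2) and (B.1) hold with $l\le2$, and let $\bar x,\Lambda$ be as in Lemma~\ref{osc}. Let $u$ be a continuous viscosity solution of \eqref{pde} in the tube $\{0\le t\le T,\ |x-\bar x(t)|\le1\}$. Suppose that $|u(t,x)-u(t,y)|\le J$ in the tube, with $J\ge\Lambda$. Then $|u(t,y)-u(t,\bar x(t))|\le P|y-\bar x(t)|$ in the tube, where
\[
P\le CJ^{2/(2-l)}\quad\text{if }l<2,\qquad P\le e^{CJ^2}\quad\text{if }l=2 .
\]
Here $C$ depends only on $d$ and on the constants in (F.2) and (B.1).
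\end{lem}

\paragraph{Proof of the lemma}
Let $A>0$ and $P_0\ge C_2J$, where $C_2\ge2$ is a large constant. Put $P=P_0e^{J/A}$ and $\phi(\rho)=A\log(1+P\rho/A)$. Then
\[
\phi'=Pe^{-\phi/A},\qquad\phi''=-\phi'^2/A,\qquad\rho\phi'\le\phi .
\]
Suppose that, for some $\eps>0$, the function
\[
u(t,x)-u(t,y)-\phi(|x-y|)-4J|x-\bar x(t)|^2-\eps/t
\]
has a positive maximum over pairs $(t,x),(t,y)$ in the tube. At a maximum point we have $\rho:=|x-y|>0$, $\phi(\rho)<J$ and $|x-\bar x(t)|<1/2$. Thus
\begin{equation}\label{atmax}
\phi'\ge P_0\ge C_2J,\qquad\rho\phi'\le J,\qquad\rho\le1/2,
\end{equation}
and neither point is on the lateral boundary. Also $t<T$, because $g(x)-g(y)\le C\Lambda\rho\le\rho\phi'\le\phi$ when $C_2$ is large.

Let $e=(x-y)/\rho$, $q=\phi'e^\top$ and $D=\phi''ee^\top+\frac{\phi'}\rho(I-ee^\top)$. We apply the parabolic theorem on sums \cite[Theorem 8.3]{CIL}. For every $\delta>0$ it gives a limiting superjet $(a_0,q,\mathbf X)$ of $u-4J|\cdot-\bar x|^2-\eps/t$ at $(t,x)$, and a limiting subjet $(a_0,q,\mathbf Y)$ of $u$ at $(t,y)$, such that
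\[
\begin{pmatrix}\mathbf X&0\\0&-\mathbf Y\end{pmatrix}\le\begin{pmatrix}D&-D\\-D&D\end{pmatrix}+\delta I .
\]
Testing on $(e,-e)$, and on $(e',e')$ for $e'\perp e$, yields $\tr(\mathbf X-\mathbf Y)\le4\phi''+C\delta$. The matrix $\Sigma=(\sigma\sigma^\top-\lambda I)^{1/2}$ is Lipschitz in $x$ by (F.2). Testing on its columns at $x$ and at $y$ yields $\tr(\Sigma(t,x)^2\mathbf X-\Sigma(t,y)^2\mathbf Y)\le C\rho\phi'+C\delta$.

Put $h=8J(x-\bar x(t))^\top$. We subtract the two viscosity inequalities and let $\delta\to0$:
\begin{align*}
0\le{}&2\lambda\phi''+C\rho\phi'+CJ+q\big(b(t,x)-b(t,y)\big)+h\big(b(t,x)-b(t,\bar x)\big)\\
&+f\big(t,x,u(t,x),(q+h)\sigma(t,x)\big)-f\big(t,y,u(t,y),q\sigma(t,y)\big).
\end{align*}
By \eqref{atmax}, the two $z$-arguments are bounded by $C\phi'$ and differ by at most $CJ$. The drift terms, and the variation of $f$ in its other arguments, are at most $CJ$. We conclude that
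\[
\phi'^{\,2-l}\le C_1AJ,
\]
with $C_1$ independent of $A$, $P_0$ and $C_2$.

If $l<2$, this is impossible for $A=J$ and $P_0=C_2J^{2/(2-l)}$ with $C_2$ large. If $l=2$, it is impossible for $A=1/(2C_1J)$ and $P_0=C_2J$. With these choices the maximum is nonpositive. Take $x=\bar x(t)$, let $\eps\to0$ and use $\phi(\rho)\le P\rho$. The same argument for $-u$ completes the proof.
\cqfd

\paragraph{Proof of the theorem}
Given $(t,x)$, take the curve $\bar x$ through this point. By Lemma~\ref{osc}, Lemma~\ref{grad} applies to $u_M$ with $J=C\jp x^{rm}$. Uniformly in $M$, we get $|\nabla u_M|\le C\jp x^\theta$ if $l<2$, and $|\nabla u_M|\le\exp(C\jp x^{6r})$ if $l=2$. Lemma~\ref{limit} gives the solution. If $r\le r_*$, then either $\theta\le1/l$ or $(l,r)=(2,0)$. In both cases Proposition~\ref{uniq} applies.
\cqfd

\subsection{Optimality of the estimates on $Z$}

All our examples use the same forward equation, with $d=3$, $b=0$ and
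\begin{equation}\label{rot}
\sigma(x)=\begin{pmatrix}\sqrt{1-a^2}&0&a\\0&1&0\\-a&0&\sqrt{1-a^2}\end{pmatrix},\qquad a=a(x_1)=\max\big(-\tfrac12,\min(x_1,\tfrac12)\big).
\end{equation}
This matrix is Lipschitz and orthogonal. So (F.2) holds and $X$ is a Brownian motion. Put $n=n(z)=(z_1^2+z_3^2)^{1/2}$. If $z=(q_1,q_2,0)\sigma(x)$, then $n=|q_1|$, $z_2=q_2$ and $z_3=aq_1$.

Our generators depend only on $(t,z)$ and satisfy
\begin{equation}\label{sym}
f(t,z_1,-z_2,-z_3)=-f(t,z).
\end{equation}
Our terminal conditions are odd in $x_1$ and independent of $x_3$. The system \eqref{sde}--\eqref{bsde} is then invariant under the simultaneous change of sign of $W^1$, $X^1$, $Y$, $Z^2$ and $Z^3$. In the reversed time $\tau=T-t$, and for functions of $x=(x_1,x_2)$ only, \eqref{pde} becomes
\begin{equation}\label{hj}
\partial_\tau v=\tfrac12\Delta v+H(\tau,x_1,\nabla v),\qquad v(0,\cdot)=g,
\end{equation}
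where $H(\tau,x_1,q)=f(T-\tau,(q_1,q_2,0)\sigma)$. This problem is invariant under $v\mapsto-v(\tau,-x_1,x_2)$. By the $L^p$ and Schauder estimates for the heat operator, in the examples below a viscosity solution with locally bounded gradient is classical for $\tau>0$.

\begin{prop}\label{sharpZ}
Take \eqref{rot} and $f(z)=z_3n(z)^l$, with any $T>0$ and any starting point.
\begin{enumerate}
\item If $l>2$ and $g(x)=\Lambda x_1$ with $\Lambda$ large, then \eqref{bsde} has no solution with bounded $Z$.
\item If $l<2$, $0<r\le r_*$ and $g(x)=x_1\jp{(x_1,x_2)}^r$, then the solution of Theorem~\ref{thmB} satisfies no bound $|Z|\le C\jp X^{\theta'}$ with $\theta'<\theta$.
\end{enumerate}
\end{prop}

\paragraph{Proof of the proposition}
Here $H=a(x_1)q_1|q_1|^l$. A slope $\Lambda$ makes $v$ rise at a rate of order $\Lambda^m$ on the right of $x_1=0$, and fall at the same rate on the left. We show that the transition takes place in a thin layer.

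\emph{Step 1: a subsolution.} Let $s\in[1/m,2/l]$ and $0<w\le1/2$. For $x_1\ge w$ define
\[
\psi(x_1)=B\int_w^{x_1}y^{-s}e^{-y}dy,\qquad J=\psi(\infty),\qquad \underline v=\Lambda(x_1-w)+\psi(x_1)-J(1-\tau/T).
\]
We claim that $\underline v$ is a subsolution of the equation in \eqref{hj} if, for a large constant $C_3=C_3(l)$,
\begin{equation}\label{cond}
B\ge\Lambda\ge C_3,\qquad B^lw^{2-sl}\ge C_3,\qquad J\le T\Lambda^m/C_3 .
\end{equation}
Let $q_1=\Lambda+\psi'$. For $w\le x_1\le1$ we have $a\ge x_1/2$ and $q_1\ge e^{-1}Bx_1^{-s}$. Hence $aq_1^l\ge3/x_1$ and $aq_1^m\ge e^{-m}\Lambda^m/2$. For $x_1\ge1$ we have $aq_1^l\ge3$ and $aq_1^m\ge\Lambda^m/2$. In both cases $|\psi''|=(1+s/x_1)\psi'\le aq_1^m$. Therefore $\frac12\psi''+aq_1^m\ge\frac12aq_1^m\ge J/T$, as claimed.

Note that $\underline v(0,\cdot)\le\Lambda x_1$, that $\underline v(\cdot,w)\le0$, and that
\begin{equation}\label{gain}
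\underline v(T,2w)\ge cBw^{1-s}.
\end{equation}

\emph{Step 2: the case $l>2$.} Suppose that a solution has $|Z|\le M$. It is then the solution of the Lipschitz BSDE with generator $f\circ\pi_M$. The corresponding one-dimensional problem \eqref{hj} has a unique classical solution $v(\tau,x_1)$ with $v-\Lambda x_1$ and $\partial_1v$ bounded, and this solution is odd. We have $|Z_t|=|\partial_1v(T-t,X^1_t)|$. Thus $|\partial_1v|\le M$, and $v$ solves the untruncated equation.

Take $s=2/l<1$ and $B=\Lambda$. Then $J\le C\Lambda$, so \eqref{cond} holds for large $\Lambda$, uniformly in $w$. The maximum principle gives first $v\ge0$ on $\{x_1\ge0\}$, and then $v\ge\underline v$ on $\{x_1\ge w\}$. By \eqref{gain}, $2wM\ge c\Lambda w^{1-s}$. This is false for small $w$.

\emph{Step 3: the case $l<2$.} By uniqueness from every starting point, the function $u$ of Lemma~\ref{limit} is independent of $x_3$ and odd in $x_1$. It defines a classical solution $v$ of \eqref{hj} with $|Z_t|=|\nabla v(T-t,X^1_t,X^2_t)|$. Lemma~\ref{osc} gives $|v-g|\le C\jp x^{rm}$.

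Let $R$ be large and $\Lambda=R^r$. Choose $s\in(1,2/l]$ close to $1$, and set
\[
w=C_4\Lambda^{-ml/(2-l)},\qquad B=c_1\Lambda^mw^{s-1}.
\]
Then $B\ge\Lambda$, $J\le c_1\Lambda^m/(s-1)$ and $B^lw^{2-sl}=c_1^lC_4^{2-l}$. So \eqref{cond} holds if we take $c_1$ small, then $C_4$ large, then $R$ large.

On the rectangle $[0,4R]\times[R,3R]$ we have $g\ge\Lambda x_1$ and $v\ge g-C_5\Lambda^m$. On its side $x_1=4R$ we have $g\ge4^r\Lambda x_1$. Since $rl<1$, it follows that $v\ge\Lambda x_1+T\Lambda^m$ on this side. The function
\[
\Psi=2(C_5+T)\Lambda^me^{\tau-R}\cosh(x_2-2R)
\]
is a strict supersolution of the heat equation. It is at least $(C_5+T)\Lambda^m$ on the sides $x_2=R$ and $x_2=3R$. As $H$ does not depend on $q_2$, the maximum principle gives first $v\ge-\Psi$ on the rectangle, and then $v\ge\underline v-\Psi$ on its part $\{x_1\ge w\}$.

By \eqref{gain}, $v(T,2w,2R)\ge c\Lambda^m$, whereas $v(T,0,2R)=0$. The difference quotient between these two points is at least $c\Lambda^m/w\ge c'R^\theta$. A bound $|Z|\le C\jp X^{\theta'}$ would make it at most $CR^{\theta'}$, because $X_t$ has full support and $v$ is continuous. Hence $\theta'\ge\theta$.
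\cqfd

\subsection{Non-uniqueness above the threshold}

\begin{thm}\label{thmC}
Let $l\ge1$ and $\max(r_*,0)<r<1/l$, and take the forward equation \eqref{rot}. There are $T>0$, a starting point, and data $f(t,z)$, $g(x)$ satisfying (B.1), for which \eqref{bsde} has two solutions with $Y_0>0>\tilde Y_0$. Both satisfy $|Y|\le C\jp X^{1+r}$ and $|Z|\le C\jp X^{C}$, so both belong to $\CC$.
\end{thm}

Inside the layer of the previous proof, $\nabla_zf$ can be of order $|x_2|^{l\theta}$. When $r>r_*$ this speed is superlinear, so a perturbation can arrive from $x_2=+\infty$ in finite time. We construct a subsolution that carries such a perturbation along the layer and breaks the symmetry of \eqref{hj}.

\paragraph{Proof of the theorem}
Assumption (B.1) becomes stronger when $l$ or $r$ decreases. Moreover $r_*\to0$ as $l\to2$, and $mr_*\le1/2$. We may therefore assume that $l<2$, $r>r_*$ and $rm<1$. Below, a dot denotes $d/d\tau$, the symbol $o(\cdot)$ refers to $\tau\to0$, and $T$ is chosen small at the end.

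\emph{Step 1: the data.} The condition $r>r_*$ means that $lrm>1-l/2$. So we can choose $\omega$ and $\nu$ with
\[
1-l/2<1-\omega<\nu<\min\{lrm,\ m(1-l/2),\ 1\}.
\]
Define the following functions of $\tau$:
\[
p=\tau^{-N},\qquad w=p^{-\omega},\qquad J=pw,\qquad A=p^\nu,\qquad R=A^{1/(rm)},\qquad K=p^lw^2 .
\]
The perturbation will have slope $p$, width $w$ and height $J$, and will sit at $x_2=R$. We have $K=p^{l-2\omega}\to\infty$. We fix $N$ so large that
\begin{equation}\label{scales}
R/\tau=o(p^l),\qquad J\log p+A^{1/m}=o(\tau A),\qquad A/\tau=o(J^m),\qquad A=o(p).
\end{equation}
Let $\zeta(s)=\min(1,(4s-1)_+)$. Take $g=x_1\jp{(x_1,x_2)}^r$ and
\[
f(T-\tau,z)=n^l\Big[z_3\Big(1-\frac np\Big)_++\sgn(z_3)\Big(|z_3|-\frac n4\Big)_+\Big]+\zeta\Big(\frac np\Big)\Big[\frac{\dot p}pz_3-\dot Rz_2\Big].
\]
At $\tau=0$ we read $1/p=0$ and drop the last term. This term vanishes for $n\le p/4$, so $f$ is continuous. The first bracket is Lipschitz in $z$, uniformly in $\tau$. Where $\zeta\ne0$ we have $p\le4n$, and $|\dot p|/p+|\dot R|=o(p^l)$ by \eqref{scales}. It follows that $|\nabla_zf|\le C|z|^l$. Thus (B.1) holds, and so does \eqref{sym}.

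For $q_1>0$ the Hamiltonian is
\[
H=q_1^m\Big[a\Big(1-\frac{q_1}p\Big)_++\sgn(a)\Big(|a|-\frac14\Big)_+\Big]+\zeta\Big(\frac{q_1}p\Big)E,\qquad E=\frac{\dot p}paq_1-\dot Rq_2 .
\]
Its last term is $o(1)|q|^m$. For small $T$ and $q_1>0$ we get
\begin{equation}\label{Hb}
|H|\le|q|^m,\qquad\text{and}\qquad H\ge q_1^m/8\quad\text{if }x_1\ge1\text{ and }|q|\le5q_1 .
\end{equation}

\emph{Step 2: outer barriers.} From now on $x\in\R^2$ and $\Lambda=\jp x^r$. We have $\Lambda\le\partial_1g\le2\Lambda$ and $|\partial_2g|\le\Lambda$. The functions $\Delta g$, $\nabla\Lambda^m$ and $\Delta\Lambda^m$ are bounded. Let $c_0=2^{-m-4}$ and $c_2=1+\sup|\Delta g|$. Let $S(x_1)$ be smooth and nondecreasing, equal to $-5^m$ for $x_1\le1$ and to $c_0$ for $x_1\ge2$. Set
\[
v_-=g+\tau(\Lambda^mS-c_2),\qquad v_+=g+\tau(5^m\Lambda^m+c_2).
\]
For small $T$, the gradient $q$ of $v_-$ satisfies $q_1\ge\Lambda/2$ and $|q_2|\le2\Lambda$. If $x_1\le1$, it also satisfies $|q|\le5\Lambda$. Hence \eqref{Hb} gives
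\[
\partial_\tau v_--\tfrac12\Delta v_-\le
\begin{cases}-5^m\Lambda^m-1+C\tau\le H&\text{if }x_1\le1,\\ (c_0+C\tau)\Lambda^m\le q_1^m/8\le H&\text{if }x_1\ge1 .\end{cases}
\]
So $v_-$ is a subsolution. Likewise $v_+$ is a supersolution, since $\partial_1v_+>0$ and $|\nabla v_+|\le5\Lambda$.

\emph{Step 3: the traveling perturbation.} Fix an integer $j\ge2$ with $(j-1)(l-2\omega)\ge2(1+\omega)$. Define the concave $C^2$ function $U$ by $U(0)=1$ and $U'(\xi)=(1+\xi_+^j)^{-1/j}$. On the rectangle $D_\tau=[-1/4,2]\times[R/2,3R/2]$ put
\[
\phi=JU(\xi)-\frac A{R^2}(x_2-R)^2,\qquad\xi=x_1/w .
\]
We show that $\phi$ is a subsolution there. Let $q=\nabla\phi$, so that $q_1=pU'(\xi)\in(0,p]$. A direct computation gives
\[
\partial_\tau\phi=\dot J(U-\xi U')+\frac{\dot p}px_1q_1-\dot Rq_2-\frac d{d\tau}\Big(\frac A{R^2}\Big)(x_2-R)^2\le\dot J+E .
\]
The inequality holds because $\dot J<0$, $\dot p<0$, $U-\xi U'\ge1$, $x_1\ge a(x_1)$ on $D_\tau$, and $A/R^2$ increases with $\tau$. Since $a\ge-1/4$ on $D_\tau$, the second term in the bracket of $H$ is nonnegative. It therefore suffices to prove
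\begin{equation}\label{goal}
\dot J+\frac A{R^2}+\big(1-\zeta(U')\big)E+\frac J{2w^2}|U''|\le aq_1^m(1-U').
\end{equation}
Observe that $\dot J+A/R^2\to-\infty$ as $\tau\to0$. We distinguish three regions.
\begin{itemize}
\item If $\xi\le0$, then $U'=1$, $U''=0$ and $\zeta(U')=1$. So \eqref{goal} holds.
\item If $0<\xi\le1$, then $U'\ge1/2$, so $\zeta(U')=1$. Also $a=w\xi$, $|U''|\le\xi^{j-1}$ and $1-U'\ge c\xi^j$. Since $wp^m=JK/w^2$,
\[
\frac J{2w^2}|U''|-aq_1^m(1-U')\le\frac J{w^2}\big(\xi^{j-1}-cK\xi^{j+1}\big)\le Cp^{1+\omega}K^{-(j-1)/2}\le C
\]
by the choice of $j$. So \eqref{goal} holds for small $\tau$.
\item If $\xi\ge1$, then $q_1\ge J/(2x_1)$, $1-U'\ge c$ and $a\ge x_1/4$. The right side of \eqref{goal} is thus at least $cJ^mx_1^{-l}$. On the left side, $|U''|\le\xi^{-2}$ and $J^lx_1^{2-l}\ge K$, so that
\[
\frac J{w^2}|U''|\le\frac J{x_1^2}\le\frac{J^mx_1^{-l}}K,\qquad E_+\le|\dot Rq_2|\le\frac{CA}\tau=o(J^m).
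\]
Since $x_1\le2$ and $K\to\infty$, \eqref{goal} holds for small $\tau$.
\end{itemize}

\emph{Step 4: gluing.} On $D_\tau$ we have $cA\le\Lambda^m\le CA$, $|g|\le CA^{1/m}$ and $JU(\xi)\le CJ\log p$. By \eqref{scales},
\[
JU(\xi)\le o(\tau A),\qquad v_-\ge-C\tau A,\qquad v_+\ge c\tau A\qquad\text{on }D_\tau .
\]
Thus $\phi\le v_+$. Let us check that $\phi<v_-$ on $\partial D_\tau$. On the side $x_1=2$ we have $v_-\ge c\tau A$. On the side $x_1=-1/4$ we have $\phi\le J-p/4$. On the two other sides we have $\phi\le o(\tau A)-A/4$. In each case the inequality follows from \eqref{scales}.

We now fix $T$. Define $\underline v=\max(v_-,\phi)$ on $D_\tau$ and $\underline v=v_-$ elsewhere. This is a continuous viscosity subsolution, and $v_-\le\underline v\le v_+$. Since $R\to\infty$ as $\tau\to0$, on each bounded set it equals $v_-$ for small $\tau$. So $\underline v(0,\cdot)=g$, and $\nabla\underline v$ is bounded on bounded subsets of $[0,T]\times\R^2$. Finally,
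\begin{equation}\label{pos}
\underline v(T,0,R(T))\ge J(T)>0 .
\end{equation}

\emph{Step 5: two solutions.} Let $B_i$ be the centered disc of radius $i$. Choose $M_i\ge i$ larger than $|\nabla\underline v|$ and $|\nabla v_+|$ on $[0,T]\times B_i$. Let $H_i$ be the Hamiltonian of $f(t,\pi_{M_i}z)$. It is bounded, continuous and Lipschitz in $q$, and its Lipschitz constant in $x$ is at most $C_i|q|$. So comparison and Perron's method \cite{CIL} apply on $[0,T]\times B_i$. As barriers one takes the solutions of $\partial_\tau v-\frac12\Delta v=\pm\sup|H_i|$ with the prescribed boundary values. We obtain a continuous solution $v_i$ equal to $\underline v$ on the parabolic boundary, and $\underline v\le v_i\le v_+$.

In particular $|v_i-g|\le C\tau\jp x^{rm}$. Lemma~\ref{grad}, applied to $v_i$ as a function of three space variables, gives $|\nabla v_i|\le C\jp x^\theta$ on $B_{i-2}$, with $C$ independent of $i$. On any compact set the truncation is therefore inactive for large $i$. By interior parabolic estimates, a subsequence converges to a classical solution $v$ of \eqref{hj} with
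\[
v\ge\underline v,\qquad|v-g|\le C\tau\jp x^{rm},\qquad|\nabla v|\le C\jp x^\theta .
\]
The function $\tilde v(\tau,x_1,x_2)=-v(\tau,-x_1,x_2)$ also solves \eqref{hj} and obeys the last two bounds. Start $X$ at $(0,R(T),0)$. By It\^o's formula, $Y_t=v(T-t,X^1_t,X^2_t)$ and $\tilde Y_t=\tilde v(T-t,X^1_t,X^2_t)$ give two solutions of \eqref{bsde} with the stated growth. By \eqref{pos}, $Y_0=-\tilde Y_0>0$.
\cqfd

\begin{rem}
Take $l=1$ and $1/4<r<1/2$. The generator above satisfies $f(t,0)=0$ and $|f(t,z)-f(t,z')|\le C(|z|+|z'|)|z-z'|$. Since $X$ is a Brownian motion, $g(X_T)$, $\sup_t|Y_t|$ and $\sup_t|\tilde Y_t|$ have exponential moments of every order. This is the class in which \cite{BH08} proves uniqueness for convex generators.
\end{rem}

\section{Application to non-convex PDEs}

For additive noise, \cite[Section 4]{R} shows that \eqref{pde} has a viscosity solution. The barrier \eqref{barrier} also gives uniqueness, without the convexity used in \cite{DL}.

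\begin{prop}
Assume the hypotheses of Theorem~\ref{thmA} with $T<T^*$, or those of Theorem~\ref{thmB} with $r\le r_*$. Then \eqref{pde} has exactly one continuous viscosity solution with $|u(t,x)|\le C\jp x^{m'}$. Under (F.2) and (B.1), this conclusion can fail for every $r$ with $\max(r_*,0)<r<1/l$.
\end{prop}

\paragraph{Proof of the proposition}
We have constructed a solution $u$ with this growth and with $|\nabla u|\le C\jp x^{1/l}$. Let $v$ be another solution, with $|u-v|\le C_0\jp x^{m'}$. Take $\Phi$ as in the proof of Proposition~\ref{uniq}. By \eqref{barrier} and the bound on $\nabla u$, the function $u+\Phi$ is a viscosity supersolution on $[T-1/\mu,T]\times\R^d$. It dominates $v$ at time $T$, and on $\{|x|=R\}$ for large $R$.

On this bounded cylinder $u+\Phi$ is Lipschitz in $x$. The gradients produced by doubling variables in the usual comparison proof \cite[Section 8]{CIL} therefore stay bounded. So $f$ is evaluated only on a set where it is Lipschitz in $(x,y,z)$, and that proof gives $v\le u+\Phi$. Let $R\to\infty$ and then $N\to\infty$. Argue in the same way with $u-\Phi$, and iterate in time. The last assertion was proved in Step 5 of Theorem~\ref{thmC}.
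\cqfd

\appendix
\section{Appendix}

\subsection{Proof of Lemma~\ref{limit}}
1. Put $\delta W=W_{s+h}-W_s$. The truncated BSDE gives, in $L^1$,
\[
h^{-1}\E_s\big[Y^M_{s+h}\,\delta W^\top\big]=h^{-1}\E_s\int_s^{s+h}Z^M_tdt+O(\sqrt h).
\]
For almost every $s$, the right side tends to $Z^M_s$ as $h\to0$. Moreover $X_{s+h}-X_s-\sigma(s,X_s)\delta W=o(\sqrt h)$ in $L^2$, and $u_M$ is $L$-Lipschitz in $x$ for some $L$. Therefore
\[
Z^M_s=\lim_{h\to0}h^{-1}\E_s\big[u_M(s+h,X_s+\sigma(s,X_s)\delta W)\,\delta W^\top\big].
\]
The map $y\mapsto u_M(s+h,X_s+\sigma y)$ is Lipschitz, with gradient at most $\bs\min(L,\Gamma(s,X_s+\sigma y))$. Gaussian integration by parts and dominated convergence give $|Z^M_s|\le\bs\Gamma(s,X_s)$.

2. By Lemma~\ref{osc} and the hypothesis, the functions $u_M$ are locally bounded and locally Lipschitz in $x$, uniformly in $M$. By part 1, $f_M(s,X_s,Y^M_s,Z^M_s)$ is bounded uniformly in $M$ while $X$ stays in a bounded set.

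Start at $(t,x)$, and let $\varsigma$ be the minimum of $t'>t$ and the exit time from the unit ball around $x$. Locally uniformly in $x$,
\[
u_M(t,x)=\E[u_M(\varsigma,X_\varsigma)]+O(t'-t),\qquad\mathbb P(\varsigma<t')=O(t'-t).
\]
Hence $|u_M(t,x)-u_M(t',x)|=O(\sqrt{t'-t})$. The Arzel\`a--Ascoli theorem gives a locally uniform limit $u$ along a subsequence. By stability, $u$ is a viscosity solution of \eqref{pde}.

Finally, let $\varsigma_R$ be the minimum of $T$ and the exit time of $X$ from the centered ball of radius $R>|x|$. It\^o's formula for $|Y^M-Y^{M'}|^2$ gives
\[
\E\int_t^{\varsigma_R}|Z^M_s-Z^{M'}_s|^2ds\le C_R\sup_{s\le T,\ |y|\le R}|u_M-u_{M'}|(s,y).
\]
Along the subsequence, $Z^M$ thus converges in $L^2$ on each $[t,\varsigma_R]$ to a process $Z$ with $|Z_s|\le\bs\Gamma(s,X_s)$. We pass to the limit in the stopped equation by dominated convergence. Almost surely $\varsigma_R=T$ for large $R$, so $(u(\cdot,X),Z)$ solves the BSDE.
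\cqfd

\end{document}
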